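# The exact overtwisting threshold for products of the overtwisted disk with boxes and polydisks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C^*=11.43\ldots$ be the action of the closed Reeb orbit in the standard overtwisted disk $D$. Nakamura and del Pino proved that the product of $D$ with $n$ rectangles of area $2C^*$ is overtwisted, and asked for the optimal constant. We show that the optimal area is $C^*$ for every $n\ge1$. If all factors have area at least $C^*$, the product is overtwisted. If one factor has smaller area, the product embeds in standard contact space.

## 1. Introduction

On $\mathbb R^3$, in cylindrical coordinates, put
$$\alpha=\cos\rho\,dz+b(\rho)\,d\phi,\qquad b=\rho\sin\rho,\qquad h=2\pi b,$$
$$D=\{z=0,\ \rho\le\pi\},\qquad C^*=\max_{[0,\pi]}h .$$
On $\mathbb C^n$ put $\lambda_0=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ and $B^{2n}(a)=\{\pi|w|^2\le a\}$. "Overtwisted" is meant in the sense of [BEM], and "tight" means not overtwisted.

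### Previous results

Niederkrüger and Presas [NP] showed that large neighbourhoods of overtwisted submanifolds obstruct fillability. Casals, Murphy and Presas [CMP, Theorem 3.2] proved that the product of an overtwisted manifold with a large disk is overtwisted. Chiang and Niederkrüger [CN] proved the same for the germ along the product of $D$ with a large ball. In the other direction, Hernández-Corbato, Martín-Merchán and Presas [HMP] showed that sufficiently thin products are tight.

The best explicit result I know is due to Nakamura and del Pino [NdP, Theorem 1.2]. It states that the germ of $\ker(\alpha+\sum y_i\,dx_i)$ along
$$D\times\big([-1,1]\times[-C/2,C/2]\big)^n$$
is overtwisted for $C=C^*$. Their Question 1.15 asks for the minimal such $C$.

They also report that Ajij, Eliashberg, Mj, Pancholi and Polterovich have announced a contact homology theory giving a lower bound for $C$. No value is stated, and I have not seen that work. It may overlap with the tightness assertions below.

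### New results

**Theorem 1.** Let $n\ge1$ and $a_1,\dots,a_n>0$. Let $(K,\lambda)$ be either

- the box $\prod_i[-1,1]\times[-a_i/4,a_i/4]$ with $\lambda=\sum y_i\,dx_i$, or
- the polydisk $\prod_iB^2(a_i)$ with $\lambda=\lambda_0$.

In both cases the $i$-th factor has area $a_i$. Equip $\mathbb R^3\times\mathbb R^{2n}$ with $\alpha+\lambda$.

1. If $\min a_i\ge C^*$, every neighbourhood of $D\times K$ is overtwisted.
2. If $\min a_i<C^*$, some neighbourhood of $D\times K$ embeds in standard contact $\mathbb R^{2n+3}$, and so is tight.
3. $\mathbb R^3\times\operatorname{int}K$ is overtwisted if and only if $\min a_i>C^*$.

Thus **the answer to [NdP, Question 1.15] is $C=C^*/2$ for every $n\ge1$**, and the minimum is attained. Part 3 also gives the critical radius in [CMP, Theorem 3.2] for $(\mathbb R^3,\alpha)$, namely $\sqrt{C^*/\pi}=1.907\ldots$.

Both halves hold more generally. Define
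$$Q_{2l}(a)=B^{2l}(a)\times B^{2l}(a),\qquad Q_{2l+1}(a)=B^2(a)\times B^{2l}(a)\times B^{2l}(a),$$
so that $Q_n(a)\subset B^2(a)^n\subset\mathbb C^n$. For a contact form $\beta=\chi\alpha$, $\chi>0$, defined near $D$, put
$$c(\beta)=\int_0^{2\pi}\max_{0\le\rho\le\pi}\beta_{(\rho,\phi,0)}(\partial_\phi)\,d\phi .$$
This is the quantity $c_{\rm Hofer}$ of [NdP], and $c(\alpha)=C^*$.

**Theorem A.** Let $\beta=\chi\alpha$ be defined on an open neighbourhood $N$ of $D$. Let $(W^{2n},d\lambda)$, $n\ge1$, be an exact symplectic manifold without boundary whose Liouville flow exists for all negative times. Suppose that a neighbourhood of $Q_n(c(\beta))$, or of $B^{2n}(2c(\beta))$, embeds symplectically in $W$. Then $(N\times W,\beta+\lambda)$ is overtwisted.

**Theorem B.** Suppose that $(W^{2n},\lambda)$ has an exact symplectic embedding into $(\{\pi|w_1|^2<C^*\}\subset\mathbb C^n,\lambda_0)$. Then every compact subset of $(\mathbb R^3\times W,\alpha+\lambda)$ has a neighbourhood that embeds in standard contact $\mathbb R^{2n+3}$. In particular, $\mathbb R^3\times W$ is tight.

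*Proof of Theorem 1 from Theorems A and B.* Take $W$ to be a slightly larger open box or polydisk for parts 1 and 2, and $W=\operatorname{int}K$ for part 3. These sets are contractible and invariant under the backward Liouville flow. An open rectangle is symplectomorphic to an open disk of the same area. Finally, every neighbourhood of $D\times K$ contains a product $N\times W$ of this kind. ∎

For a general form $\beta$, the bound in [NdP, Theorem 1.13 and Proposition 1.16] uses rectangles of area $2c(\beta)$. Theorem A halves this as well.

For round balls, the theorems show that $\mathbb R^3\times\operatorname{int}B^{2n}(a)$ is tight for $a\le C^*$ and overtwisted for $a>2C^*$, independently of $n$. By comparison, a ball containing the box of [NdP] needs $a\ge2C^*(n!)^{1/n}$, by volume. I do not determine the exact threshold for round balls when $n\ge2$.

### Method and credits

We prove Theorem A by isotoping the Legendrian unknot to a loose Legendrian. The three-dimensional isotopy goes back to [MNPS]. Realising it by two rotating radial arcs and suspending it is the method of [NdP].

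Two further steps gain the factor two. For even $n$, we suspend radially and then make a unitary change of coordinates, the one familiar from descriptions of the Chekanov torus. For odd $n$, we first construct a five-dimensional isotopy inside $\{\pi|w|^2=h\}$. This is inspired by the use of positive loops in [CPS] and by the overtwisted orange [HH].

Theorem B is proved by an explicit embedding. It combines the twist $w\mapsto e^{i\phi}w$, as in [EKP], with a displacement in the spirit of symplectic folding [LM]. No result of [NdP] is used in the proofs.

## 2. Preliminaries

We use the following known facts.

**(F1)** A contact manifold of dimension at least 5, not necessarily closed, is overtwisted if its standard Legendrian unknot is loose [CMP, Theorem 1.1].

**(F2)** Standard contact $\mathbb R^{2n+3}$ is tight [BEM, Ni].

**(F3)** By definition [Mu, Definition 4.3], a connected Legendrian is loose if it has a chart of the following form: the product of a zigzag arc in a standard three-dimensional cube with the zero section in a sufficiently large bounded region $\{|x|,|y|<\varrho\}\subset T^*\mathbb R^j$, $j\ge1$.

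We also use two elementary maps. Let $(M,\beta)$ be a contact manifold and $(W,\lambda)$ an exact symplectic manifold.

**(T1)** Let $\psi^s$ be the Liouville flow and $g:M\to(0,\infty)$. Wherever defined, the map $(m,w)\mapsto(m,\psi^{\log g(m)}w)$ is an embedding which pulls $\beta+\lambda$ back to $g\cdot(\beta/g+\lambda)$.

For $\lambda_0$ this map is $w\mapsto\sqrt g\,w$. For $-y\,dx$ it is $(x,y)\mapsto(x,gy)$. Hence coorientation-preserving contact embeddings $M\to M'$ lift to products with $\mathbb C^j$ or $T^*\mathbb R^j$. In the second case the lift preserves $x$ and $\{y=0\}$.

**(T2)** Let $\iota:W'\to W$ be an embedding with $\iota^*\lambda=\lambda'+dS$, and let $\Phi^s$ be the Reeb flow of $\beta$. Wherever defined, the map $(m,w)\mapsto(\Phi^{-S(w)}m,\iota(w))$ is an embedding which pulls $\beta+\lambda$ back to $\beta+\lambda'$.

The Reeb field of $\alpha$ is
$$R_\alpha=\frac{b'\,\partial_z+\sin\rho\,\partial_\phi}{\rho+\sin\rho\cos\rho}.$$
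It preserves $\rho$ and is complete.

### Saucers and fish

Write $J^1L$ with coordinates $(q,\xi,u)$ and contact form $du-\xi\,dq$. Let $\eta_\delta(q,\xi,u)=(q,\delta\xi,\delta u)$, which is a contactomorphism. Multiplying $u$ by a positive function of $q$ also induces a contactomorphism of $J^1L$.

A *saucer* in $J^1\mathbb R^k$ is a Legendrian sphere with front $\{u^2=G(q)^3\}$, where $0$ is a regular value of $G$ and $\{G\ge0\}$ is a closed ball. In suitable coordinates $G=G_+(q)(1-|q|^2)$ with $G_+>0$. So a saucer is a standard unknot.

Let $I$ be an open interval. A *fish* in $J^1I$ is a properly embedded Legendrian arc whose front consists of two graphs $u=\pm\gamma(q)$ over a half-interval of $I$. The graphs meet in a semicubical cusp, cross transversally once, and are otherwise disjoint.

**Lemma 2.** If $\dim O\ge1$, the product of a fish with the zero section of $T^*O$ has a relatively compact loose chart in $J^1(I\times O)$.

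*Proof.* A fish is a once-stabilised cusp: one Reidemeister I move and one Reidemeister II move turn its front into a plain cusp with a zigzag on one branch. By (T1), contactomorphisms of the three-dimensional factor lift to the product and preserve the zero section. Finally, $T^*O$ contains a full copy of $T^*\mathbb R^{\dim O}$, so (F3) applies. ∎

We recognise cusps as follows. Suppose that $q(\tau)$ is even with $q''(0)\ne0$, and that $u(\tau)$ is odd with $u'(0)=0\ne u'''(0)$. By Whitney's theorem on even functions, $u^2=G(q)^3$ near $\tau=0$, where $G$ has a simple zero. The Legendrian lift, given by $\xi=u'/q'$, is smooth and immersed.

## 3. A criterion for overtwistedness

**Definition 3.** Let $f_t:S^k\to(M^{2k+1},\beta)$, $t\in[0,1]$, be a smooth family of maps which are Legendrian embeddings for $0<t<1$. Put $H_t=\beta(\partial_tf_t)$. We call $f_t$ a *stabilising family* if the following hold.

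- **(S0)** The map $f_0$ takes values in a Legendrian submanifold $L_0\cong\mathbb R^k$, and $(f_0,H_0)$ is the front of a Legendrian embedding onto a saucer in $J^1L_0$.
- **(S1)** There is a Legendrian submanifold $L_1\cong I\times O$ such that $f_1^{-1}(L_1)$ is open. On this open set, $(f_1,H_1)$ is the front of a Legendrian embedding onto the product of a fish with the zero section of $T^*O$. Here $O$ may be a point, and $H_1$ may first be multiplied by a positive function on $L_1$.

These conditions are unchanged if $\beta$ is multiplied by a positive function.

To see their meaning, identify a neighbourhood of $L_0$ strictly with a neighbourhood of the zero section in $J^1L_0$. The $\xi$- and $u$-components of $f_\delta$ vanish at $\delta=0$. Hence $\eta_{1/\delta}\circ f_\delta$ extends smoothly to $\delta=0$. The limit is tangent to the contact structure and has front $(f_0,H_0)$. The front determines the map on the dense set where the $q$-component is a local diffeomorphism. So the limit is the saucer embedding.

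In the same way, on compact subsets of $f_1^{-1}(L_1)$, the family $\eta_{1/\delta}\circ f_{1-\delta}$ extends smoothly to $\delta=0$. Its limit is the embedding with front $(f_1,-H_1)$. By the symmetry of a fish, this has the same image as the embedding in (S1).

Define
$$\Sigma_j=\{e^{i\theta}v:\ \theta\in\mathbb R,\ v\in\mathbb R^j,\ \pi|v|^2\le2\}\subset B^{2j}(2).$$
Equivalently, $\Sigma_j$ consists of the points $x+iy\in B^{2j}(2)$ with $x$ and $y$ linearly dependent.

**Proposition 4.** Suppose that $(M^{2k+1},\beta)$ contains a stabilising family with $\max|H_t|<\frac12$. Let $j\ge0$ with $k+j\ge2$, and let $\Omega\subset\mathbb C^j$ be an open neighbourhood of $\Sigma_j$. Then $(M\times\Omega,\ \beta-y\,dx)$ is overtwisted.

*Proof.* Let $\pi R^2=2$. Then $\int_0^R\sqrt{R^2-s^2}\,ds=\frac12>\max|H_t|$. So there are radii $0<r_0<r_1<r_2<R$ and a smooth function $F:[0,R]\to[0,1]$ such that $F=1$ on $[0,r_0]$, $F=0$ on $[r_1,R]$, and
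$$\max|H_t|\cdot|F'(s)|\le\sqrt{R^2-s^2}.\tag{1}$$
Throughout the proof, $\delta>0$ is small.

*Step 1: an unknot.* Write the saucer of (S0) using $G_+(q)(1-|q|^2)$. Choose a smooth convex function $\varphi$ on $[0,\infty)$ with $\varphi=0$ on $[0,r_2]$ and $\varphi(R)>1$. Let
$$U\subset J^1(L_0\times\{|x|<R\})$$
be the saucer defined by $G_+(q)(1-|q|^2-\varphi(|x|))$. Over $\{|x|\le r_2\}$ it is the product of the original saucer with $\{y=0\}$.

Extend the Legendrian isotopy $\delta\mapsto\eta_{1/\delta}f_\delta$ to a compactly supported contact isotopy of $J^1L_0$ starting at the identity. Lift it by (T1) to an isotopy $\Gamma_\delta$ of the product, and put $U_\delta=\eta_\delta\Gamma_\delta(U)$.

The sphere $\Gamma_\delta(U)$ is Legendrian isotopic to a small standard unknot within a compact set independent of $\delta$. For small $\delta$, the map $\eta_\delta$ sends this compact set into $M\times\Omega$. Thus $U_\delta$ is a standard unknot of $M\times\Omega$. Over $\{|x|\le r_2\}$ it equals $f_\delta(S^k)\times\{y=0\}$.

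*Step 2: an isotopy.* For $s\in[0,1]$ put $t_s(x)=\delta+s(1-2\delta)F(|x|)\in(0,1)$. Replace the part of $U_\delta$ over $\{|x|\le r_2\}$ by
$$\big\{\big(f_{t_s(x)}(\theta),\ x,\ y=H_{t_s(x)}(\theta)\,\nabla t_s(x)\big):\ \theta\in S^k,\ |x|\le r_2\big\}.$$
This set is Legendrian, because both $\beta$ and $y\,dx$ restrict to $H\,dt_s$. It is embedded, because each $f_{t_s(x)}$ is an embedding. It agrees with $U_\delta$ when $|x|\ge r_1$ or $s=0$.

Moreover, $y$ is a real multiple of $x$, and $|x|^2+|y|^2\le R^2$ by (1). Hence $x+iy\in\Sigma_j$. We obtain a Legendrian isotopy in $M\times\Omega$ from $U_\delta$ to a sphere $\Lambda_\delta$. Over $\{|x|<r_0\}$, this sphere equals $f_{1-\delta}(S^k)\times\{y=0\}$.

*Step 3: a loose chart.* Work in $J^1(L_1\times\{|x|<r_0\})$. Consider the limit Legendrian given by (S1), multiplied by $\{y=0\}$. Since $k+j\ge2$, Lemma 2 gives it a loose chart with a compact neighbourhood $A$.

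As $\delta\to0$, the sets $\eta_\delta(A)$ shrink to a compact subset of the zero section. Therefore, for small $\delta$, only points in a fixed compact subset of $f_1^{-1}(L_1)$ contribute to $\Lambda_\delta\cap\eta_\delta(A)$. So in $A$ the Legendrians $\eta_{1/\delta}(\Lambda_\delta)$ form a smooth family down to $\delta=0$.

By isotopy extension, the loose chart persists for small $\delta>0$. Thus $\Lambda_\delta$ is loose, and (F1) applies. ∎

## 4. Two stabilising families

**Proposition 5.** Let $\varepsilon>0$, and let $N'\subset\{h>-\varepsilon\}$ be an open neighbourhood of $D$. Put $\alpha_\varepsilon=\alpha/(h+\varepsilon)$. Then each of
$$(N',\alpha_\varepsilon)\qquad\text{and}\qquad\big(N'\times\operatorname{int}B^2(1),\ \alpha_\varepsilon+\lambda_0\big)$$
contains a stabilising family with $\max|H_t|<\frac12$.

We use two charts on $\mathbb R^3$.

- **Chart I** is $\{\rho<\pi/2\}$. With $Z=z$ and $v=\sqrt{2\rho\tan\rho}\,e^{i\phi}\in\mathbb C$, we have $\alpha=\cos\rho\,(dZ+\lambda_0(v))$.
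- **Chart II** is $\{\pi/2<\rho<3\pi/2\}$. With $Z=-z$ and $p=-\rho\tan\rho$, we have $\alpha=|\cos\rho|\,(dZ+p\,d\phi)$. The coordinate $p$ decreases from $+\infty$ to $-\infty$ and vanishes at $\rho=\pi$.

We also use the identity
$$p\,d\phi+\lambda_0(w')=P\,d\phi+\lambda_0(v),\qquad v=e^{i\phi}w',\quad P=p-\tfrac12|v|^2 .\tag{2}$$

### 4.1. A model arc

Choose a smooth even function $\kappa$ such that
$$\kappa(\tau)=|\tau|\ \text{ for }|\tau|\ge1,\qquad \kappa'(\tau)/\tau>0\ \text{ everywhere},\qquad\int_0^1\kappa=\tfrac12 .$$
The second condition includes $\kappa''(0)>0$. The last is equivalent to $\int_0^1\tau\kappa'=\frac12$, which can be arranged when choosing $\kappa'$.

Choose a nonzero smooth even function $\nu\ge0$ supported in $(-1,1)$, so small that $(\kappa'\pm\nu')/\tau>0$.

For a small parameter $r>0$, put $\zeta=r^2\int_0^1\nu>0$. In $(\mathbb R\times\mathbb C,\ dZ+\lambda_0)$, with $v=X+iY$, consider the arcs
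$$X=r\big(\kappa(\tau)\cos\pi t+\nu(\tau)\big),\qquad Y=r\tau\sin\pi t,\qquad Z=-\tfrac12\int_0^\tau(XY_\tau-YX_\tau),\tag{3}$$
where $\tau\in\mathbb R$. They are tangent to the contact structure. For $0<t<1$ they are embedded, since $Y_\tau>0$.

For $\tau\ge1$, integration by parts gives
$$\int_0^\tau(\kappa-s\kappa')\,ds=0,\qquad\int_0^\tau(\nu-s\nu')\,ds=2\int_0^1\nu .$$
Hence
$$v=r|\tau|e^{\pm i\pi t},\qquad Z=\mp\zeta\sin\pi t\qquad\text{for }\pm\tau\ge1.\tag{4}$$

Let $\hat H_t=(dZ+\lambda_0)(\partial_t)$. This function is odd in $\tau$, and $\partial_\tau\hat H_t=X_\tau Y_t-Y_\tau X_t$. For $t=0$ and $t=1$ the arc is folded onto the Legendrian line $\{Y=Z=0\}$, with $X=r(\kappa+\nu)$ and $X=-r(\kappa-\nu)$ respectively. Furthermore,
$$\partial_\tau\hat H_0=\pi r^2\tau(\kappa'+\nu'),\qquad\partial_\tau\hat H_1=\pi r^2\tau(\kappa'-\nu').$$
This proves the following.

**(∗)** For $t=0$ and $t=1$, the front $(X,\hat H_t)$ consists of two opposite graphs joined at a semicubical cusp, and $\hat H_t>0$ for $\tau>0$.

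On $\{|\tau|\le1\}$, the quantities $|v|^2$, $Z$ and $\hat H_t$ are all $O(r^2)$.

### 4.2. The family in dimension three

Place the arc (3) in Chart I. By (4), its two ends lie on the radial Legendrian lines
$$\phi=\pm\pi t,\qquad z=\mp\zeta\sin\pi t .$$
Continue the arc along these two *legs* into Chart II. On the legs,
$$\alpha(\partial_t)=\pm\pi\big(b(\rho)-\zeta\cos\pi t\,\cos\rho\big).\tag{5}$$

To close the curve, choose a smooth odd function $\sigma$ with $\sigma'>0$ on $(-1,1)$ and $\sigma=1$ on $[1,\infty)$. Put $m_2=\int_0^1\tau^2\sigma'\,d\tau>0$. In Chart II consider the Legendrian arc
$$\phi=\pi t\,\sigma(\tau),\qquad p=\zeta\Big(\frac{\tau^2-m_2}2-\frac{\sin\pi t}{\pi t}\Big),\qquad Z=-\int_0^\tau p\,\phi_\tau .\tag{6}$$
For $\pm\tau\ge1$ it has $\phi=\pm\pi t$ and $Z=\pm\zeta\sin\pi t$, so it runs along the two legs. On $\{|\tau|\le1\}$ we have $p<\zeta/2$, and $p$, $Z$ and the Hamiltonian are $O(r^2)$. For $0<t<1$, its projection to the $(\phi,p)$-cylinder is an embedding, because $|\phi|\le\pi t<\pi$.

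Parametrise the legs monotonically in $\rho$ and smoothly in $t$. This choice does not affect (5). We obtain a smooth family $f_t:S^1\to\mathbb R^3$ of Legendrian maps, embedded for $0<t<1$. Let $\ell$ be the Legendrian line $\{z=0,\ \phi\in\{0,\pi\}\}$ through the origin.

*Verification of (S0).* The map $f_0$ folds $S^1$ onto a segment of $\ell$. Let $\hat H$ be the Hamiltonian of (6) with respect to $dZ+p\,d\phi$. It is odd in $\tau$, and at $t=0$
$$\partial_\tau\hat H=p_\tau\phi_t-\phi_\tau p_t=\pi\zeta\,\tau\,\sigma(\tau).$$
So this end of the front is also a semicubical cusp, and $\hat H>0$ for $\tau>0$. Together with (∗), and with (5) at $\rho=\pi/2$, this shows that the front is that of a saucer.

*Verification of (S1).* Let $L_1\subset\ell$ be the open segment between the point $\{\phi=0,\ \rho=\pi/2\}$ and the point $\{\phi=\pi,\ p=\zeta/2\}$ of Chart II. The part $\{|\tau|\le1\}$ of (6) misses $L_1$, and $f_1^{-1}(L_1)$ is an open arc.

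The front of this arc consists of two opposite graphs joined at the cusp given by (∗). On the $+$ branch the Hamiltonian is positive for $\rho\le\pi/2$. In Chart II it equals $\pi|\cos\rho|(p-\zeta)$, by (5), which has exactly one zero, and this zero is simple. So the front is that of a fish.

*Estimates.* The curves lie within $O(r^2)$ of $D$ and satisfy $|\alpha(\partial_tf_t)|\le h/2+O(r^2)$. For small $r$ they therefore lie in $N'$ and satisfy $|\alpha(\partial_tf_t)|<(h+\varepsilon)/2$. Take $L_0$ to be a small neighbourhood of $f_0(S^1)$ in $\ell$. This proves the first case of Proposition 5.

### 4.3. The family in dimension five

Work in $(\mathbb R^3\times\mathbb C,\ \alpha+\lambda_0(w))$. Over Chart II put $w'=w/\sqrt{|\cos\rho|}$ and apply (2). In the resulting coordinates $(Z,\phi,P,v)$,
$$\alpha+\lambda_0(w)=|\cos\rho|\,\big(dZ+P\,d\phi+\lambda_0(v)\big).$$
Take the product of the arc (3) with the circle $\{P=0,\ \phi\in S^1\}$. This is a Legendrian cylinder, embedded for $0<t<1$.

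The equation $P=0$ means $|w|^2=2b$. So by (4), the two ends of the cylinder are
$$z=\pm\zeta\sin\pi t,\qquad w=\sqrt{2b(\rho)}\;e^{-i\phi}e^{\pm i\pi t}.\tag{7}$$
These formulas extend smoothly over $0\le\rho\le\pi/2$, because
$$\sqrt{2b}\,e^{-i\phi}=\sqrt{2\sin\rho/\rho}\;\cdot\rho e^{-i\phi}.$$
They define two Legendrian disks, since the contact form restricts to $b\,d\phi-b\,d\phi=0$. For $0<t<1$ the two disks lie at different heights $z$, so they are disjoint.

Capping the cylinder with these disks gives a smooth family $f_t:S^2\to\mathbb R^3\times\mathbb C$, which consists of Legendrian embeddings for $0<t<1$. On (7) the Hamiltonian is
$$\pm\pi\big(b(\rho)+\zeta\cos\pi t\,\cos\rho\big).\tag{8}$$

For $t\in\{0,1\}$, the map $f_t$ folds $S^2$ onto a closed disk in the open Legendrian disk
$$\Pi_t=\{z=0,\ \rho\le\pi/2,\ w=(-1)^t\sqrt{2b}\,e^{-i\phi}\}\ \cup\ \{Z=P=0,\ v\in\mathbb R\}.$$
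The whole construction is invariant under $(\phi,w)\mapsto(\phi+s,e^{-is}w)$. This action rotates $\Pi_t$ about its centre $\rho=0$. By (∗), the front consists of two opposite, rotationally symmetric graphs joined along a cusp edge. The $+$ graph is positive over Chart II, away from that edge.

For $t=0$, formula (8) shows that the $+$ graph is also positive on $\{\rho\le\pi/2\}$. This gives (S0).

For $t=1$, the $+$ graph is positive at $\rho=\pi/2$. For $\rho<\pi/2$ it equals $\pi\cos\rho\,(\rho\tan\rho-\zeta)$, which vanishes at exactly one radius, and simply. So (S1) holds with $L_1=\Pi_1\setminus\{\text{centre}\}\cong I\times S^1$. We may shrink $\Pi_0$ and $\Pi_1$ to arbitrarily small invariant neighbourhoods of the images of $f_0$ and $f_1$.

All the spheres lie in $\{\pi|w|^2=h\}$, and their projections lie within $O(r^2)$ of $D$. The absolute value of the Hamiltonian is at most $h/2+O(r^2)$, which is less than $(h+\varepsilon)/2$ for small $r$.

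Finally, apply $w\mapsto w/\sqrt{h+\varepsilon}$. By (T1), we obtain a stabilising family in $(N'\times\operatorname{int}B^2(1),\alpha_\varepsilon+\lambda_0)$ whose Hamiltonian is the previous one divided by $h+\varepsilon$. This completes the proof of Proposition 5. ∎

## 5. Proof of Theorem A

For some $a>c(\beta)$, a neighbourhood of $Q_n(a)$ or of $B^{2n}(2a)$ embeds in $W$. Dividing $\beta$ and $\lambda$ by $a$, we may assume that $a=1$ and $c(\beta)<1$.

**Step 1: we may assume that $2\pi\beta(\partial_\phi)<1$ on $D$.** This is automatic if $\chi$ is rotationally symmetric, so this step is not needed for Theorem 1.

Put $e(\phi)=\max_{\rho\le\pi}\beta_{(\rho,\phi,0)}(\partial_\phi)$. Since $\int e<1$, there is an orientation-preserving circle diffeomorphism $\vartheta_1$ with $2\pi\,\vartheta_1'\cdot(e\circ\vartheta_1)<1$. Join it to the identity by an isotopy $\vartheta_s$, generated by $V_s(\phi)\partial_\phi$.

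On $\{0<\rho<3\pi/2\}$ this lifts to a contact isotopy $(\rho,\phi,z)\mapsto(\rho_s,\vartheta_s(\phi),z)$. Here $\rho_s$ is determined by requiring $(\cos\rho_s,\ \vartheta_s'\,b(\rho_s))$ to be a positive multiple of $(\cos\rho,\ b(\rho))$. The lift preserves $D\setminus\{0\}$. In Chart I it has Hamiltonian $\frac12V_s(\arg v)|v|^2$ with respect to $dZ+\lambda_0$, and it changes $|v|$ by a bounded factor.

Multiply this Hamiltonian by a cutoff function of $|v|/r$ that vanishes near $0$ and equals $1$ for $|v|\ge r$. Let $\Theta$ be the resulting smooth time-one map. In Chart I it preserves $dZ+\lambda_0$, because the Hamiltonian is independent of $Z$. It agrees with the uncut map outside a region $\{|v|\le\mathrm{const}\cdot r\}$.

The part of $D$ inside this region is mapped $O(r)$-close to the origin. There, $\Theta^*\beta$ is a bounded multiple of $dZ+\lambda_0$, so $\Theta^*\beta(\partial_\phi)=O(r^2)$. On the rest of $D$, since $\beta(\partial_\rho)=0$,
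$$\Theta^*\beta(\partial_\phi)\le\vartheta_1'\cdot(e\circ\vartheta_1)<1/2\pi .$$
For small $r$ we have $\Theta(D)\subset N$, and we replace $(N,\beta)$ by $(\Theta^{-1}N,\Theta^*\beta)$.

**Step 2: passing to $\alpha_\varepsilon$.** We now have $\chi h<1$ on $D$. Shrink $N$ to a cylinder $\{\rho<\pi+\varepsilon_0,\ |z|<\varepsilon_0\}$ on which $\chi$ is bounded and $\sup\chi h<1$.

For all small $\varepsilon>0$, the function $g=\chi\cdot(h+\varepsilon)$ takes values in $(0,1]$ on $N_\varepsilon=N\cap\{h>-\varepsilon\}$, and $\beta/g=\alpha_\varepsilon$. The Liouville flow exists for negative times, so (T1) embeds $(N_\varepsilon\times W,\alpha_\varepsilon+\lambda)$ into $(N\times W,\beta+\lambda)$.

**Step 3: placing $\Sigma_j$ in $W$.** On $\mathbb C^{2l}$ use the unitary coordinates $(w^+,w^-)\in\mathbb C^l\times\mathbb C^l$ given by
$$w^\pm_s=(w_{2s-1}\pm i\,w_{2s})/\sqrt2,\qquad s=1,\dots,l.$$
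If $w=e^{i\theta}v$ with $v$ real, then $|w^+|^2=|w^-|^2=|v|^2/2$. So a unitary map sends $\Sigma_{2l}$ into $B^{2l}(1)\times B^{2l}(1)$. Recall also that $\Sigma_n\subset B^{2n}(2)$.

If $n$ is even, or if the hypothesis on the ball holds, put
$$E=\Sigma_n,\qquad\lambda'=-y\,dx.$$
Otherwise put
$$E=B^2(1)\times\Sigma_{n-1},\qquad\lambda'=\lambda_0-y\,dx,$$
with $\lambda_0$ on the first factor and $-y\,dx$ on the second.

In each case a convex open neighbourhood $W'$ of $E$ has a symplectic embedding $\iota$ into $W$. After shrinking $W'$, we have $\iota^*\lambda=\lambda'+dS$ with $S$ bounded. These choices do not depend on $\varepsilon$.

**Step 4: conclusion.** The Reeb field of $\alpha_\varepsilon$ is the contact vector field with $\alpha$-Hamiltonian $h+\varepsilon$, namely $2\pi\partial_\phi+\varepsilon R_\alpha$. It preserves $\rho$, and its $z$-component is $O(\varepsilon)$.

Let $N'=N_\varepsilon\cap\{|z|<\varepsilon_0/2\}$. For small $\varepsilon$, the Reeb flow keeps $N'$ inside $N_\varepsilon$ for all times of absolute value at most $\sup|S|$. So (T2) embeds $(N'\times W',\alpha_\varepsilon+\lambda')$ into $(N_\varepsilon\times W,\alpha_\varepsilon+\lambda)$.

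The manifold $N'\times W'$ is overtwisted by Propositions 4 and 5, applied with $(k,j)=(1,n)$ for the first choice of $E$ and with $(k,j)=(2,n-1)$ for the second. Hence $N\times W$ is overtwisted. ∎

## 6. Proof of Theorem B

We first work in $(\mathbb R^3\times\mathbb C,\alpha+\lambda_0)$. Write $\mu(w)=|w|^2/2$.

**Lemma 6 (stretching).** Let $j\ge0$. Every compactly supported diffeomorphism of the $\rho$-interval $J=(j\pi,(j+1)\pi)$ is covered by a contactomorphism of $\mathbb R^3\times\mathbb C$. This contactomorphism is the identity where $\rho\notin J$, and it preserves $\mu(w)/|b(\rho)|$ where $\rho\in J$.

*Proof.* The function $s=\cos\rho/|b|$ is a coordinate on $J$, since
$$(\cos\rho/b)'=-(\rho+\sin\rho\cos\rho)/b^2\ne0.$$
With $\hat w=w/\sqrt{|b|}$, the contact form is $|b|\,(s\,dz\pm d\phi+\lambda_0(\hat w))$. Write the given diffeomorphism as $s\mapsto F(s)$. The map
$$(s,z,\phi,\hat w)\mapsto\Big(F(s),\ \frac z{F'(s)},\ \phi\mp\Big(\frac{F(s)}{F'(s)}-s\Big)z,\ \hat w\Big)$$
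preserves $s\,dz\pm d\phi+\lambda_0(\hat w)$ and has the stated properties. ∎

**Lemma 7 (folding).** Equip $\mathbb R\times T^*S^1\times\mathbb C$ with $dZ+p\,d\phi+\lambda_0(w')$. Let $0<a<p_0$. Then the open set
$$V=\{p>p_0\}\cup\{\mu(w')<a\}$$
has a strict contact embedding into $\{p>0\}$ which is the identity on $\{p>p_0\}$.

*Proof.* Use the coordinates $(Z,\phi,P,v)$ of (2), so that $p=P+\mu(v)$ and $\mu(v)=\mu(w')$. Fix $\varepsilon>0$ with $a+3\varepsilon<p_0$. We construct a smooth family of area-preserving embeddings $\varphi_P:\{\mu<a\}\to\mathbb C$, for $P\in\mathbb R$.

- For $P\ge2\varepsilon$, let $\varphi_P$ be the inclusion.
- As $P$ decreases from $2\varepsilon$ to $\varepsilon$, apply a Hamiltonian isotopy supported in $\{\mu<a+\varepsilon\}$ which moves some point with $\mu>a$ to the origin. Take it to be stationary near both ends. The image of $\varphi_\varepsilon$ then lies in $\{0<\mu<a+\varepsilon\}$.
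- For $P\le\varepsilon$, follow $\varphi_\varepsilon$ by the area-preserving embedding of $\mathbb C\setminus\{0\}$ that fixes the argument and increases $\mu$ by $\tau(P)$. Here $\tau\ge0$ is smooth, vanishes near $P=\varepsilon$, and satisfies $0\le P+\tau(P)\le\varepsilon$.

By construction,
$$0<P+\mu(\varphi_P(v))<a+3\varepsilon<p_0\qquad\text{whenever }P\le2\varepsilon.\tag{9}$$

Regard $\varphi$ as a map of $(P,v)$. The form $\varphi^*\lambda_0-\lambda_0$ is closed on each disk $\{P=\mathrm{const}\}$. Hence
$$\varphi^*\lambda_0=\lambda_0+dS+T\,dP$$
for smooth functions $S(P,v)$ and $T(P,v)$ that vanish for $P\ge2\varepsilon$. On $\{\mu<a\}$ define
$$\Psi(Z,\phi,P,v)=\big(Z-S-PT,\ \phi+T,\ P,\ \varphi_P(v)\big).$$
This map is injective, and substitution shows that it preserves $dZ+P\,d\phi+\lambda_0(v)$.

On $\{\mu<a\}\cap\{p>p_0\}$ we have $P>3\varepsilon$, so $\Psi$ is the identity there. It therefore extends by the identity to $V$.

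By (9), the points of $\{\mu<a\}$ with $P\le2\varepsilon$ are mapped into $\{0<p<p_0\}$. All other points of $V$ are fixed and have $p>0$. So the extension is injective and takes values in $\{p>0\}$. ∎

Call a compact set $A\subset\mathbb R^3\times\mathbb C$ *$j$-thin* if $A\subset\{\rho<(j+1)\pi\}$ and, for each $i=1,\dots,j$, there is a radius $\rho_i\in((i-1)\pi,i\pi)$ such that
$$\mu(w)<|b(\rho_i)|\quad\text{on }A\cap\{\rho=\rho_i\}.$$

**Proposition 8.** Every $j$-thin set has a neighbourhood that embeds in standard contact $\mathbb R^5$.

*Proof.* We use induction on $j$. If $j=0$, Lemma 6 moves $A$ into $\{\rho<\pi/2\}\times\mathbb C$. This is standard $\mathbb R^5$, by Chart I and (T1).

Let $j\ge1$. On $\{|\rho-j\pi|<\pi/2\}$ the contact form is $|\cos\rho|\,(dZ+p\,d\phi'+\lambda_0(w'))$, where
$$Z=(-1)^jz,\qquad\phi'=(-1)^{j+1}\phi,\qquad p=-\rho\tan\rho,\qquad w'=w/\sqrt{|\cos\rho|}.$$
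The coordinate $p$ decreases from $+\infty$ to $-\infty$, and $p>0$ exactly when $\rho<j\pi$. In that region $\mu(w')/p=\mu(w)/|b|$.

By compactness, there are $\theta\in(0,1)$ and an interval $[\rho',\rho'']\subset((j-1)\pi,j\pi)$ around $\rho_j$ over which $A$ satisfies $\mu(w)\le\theta|b|$. Applying Lemma 6 in the two intervals adjacent to $j\pi$, we may assume that
$$A\subset\{\rho<(j+\tfrac12)\pi\},\qquad[\rho',\rho'']\subset((j-\tfrac12)\pi,\ j\pi).$$

On the compact set $A\cap\{\rho\ge\rho''\}$ we have $\mu(w')\le a_0$ for some $a_0$. Choose $p_0>\max(a_0,p(\rho'))$. Apply Lemma 6 once more, with a diffeomorphism of $((j-1)\pi,j\pi)$ that is the identity on $[\rho'',j\pi)$ and moves $\rho'$ to the radius where $p=p_0$. After this,
$$\mu(w')\le\max(a_0,\theta p_0)<p_0\qquad\text{on }A\cap\{p\le p_0\}.$$

Choose $a$ strictly between $\max(a_0,\theta p_0)$ and $p_0$. The part of $A$ in the chart then lies in the set $V$ of Lemma 7. Extend the embedding of that lemma by the identity over $\{\rho\le(j-\frac12)\pi\}$. This embeds a neighbourhood of $A$ in $\{\rho<j\pi\}$.

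All the maps used are injective and fix $\{\rho\le(j-1)\pi\}$ pointwise. So the image of $A$ is $(j-1)$-thin, and the induction hypothesis applies. ∎

*Proof of Theorem B.* The Reeb flow of $\alpha$ is complete. By (T2) we may therefore assume that $W=\operatorname{int}B^2(C^*)\times\mathbb C^{n-1}$ and $\lambda=\lambda_0$.

Let $\rho_*$ maximise $b$ on $[0,\pi]$, and put $\rho_i=\rho_*+(i-1)\pi$. Then
$$|b(\rho_i)|=\rho_i\sin\rho_*\ge b(\rho_*)=C^*/2\pi.$$
On $\operatorname{int}B^2(C^*)$ we have $\mu<C^*/2\pi$. So every compact subset of $\mathbb R^3\times\operatorname{int}B^2(C^*)$ is $j$-thin for some $j$. By Proposition 8, it has a neighbourhood that embeds in standard $\mathbb R^5$.

By (T1), the product of this neighbourhood with $\mathbb C^{n-1}$ embeds in standard $\mathbb R^{2n+3}$. Overtwisted disks are compact, so tightness follows from (F2). ∎

**Corollary 9.** Let $\beta=\chi(\rho)\alpha$ be rotationally symmetric. The germ of $\ker(\beta+\lambda_0)$ along $D\times\prod_iB^2(a_i)$ is overtwisted if and only if $\min a_i\ge c(\beta)$.

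*Proof.* Sufficiency is Theorem A. For necessity, suppose that $a_1<c(\beta)=2\pi\max_{[0,\pi]}\chi b$. By (T1), the map $w\mapsto w/\sqrt\chi$ carries $\ker(\beta+\lambda_0)$ to $\ker(\alpha+\lambda_0)$. It sends $D\times B^2(a_1)$ to a $1$-thin set, where $\rho_1$ is a maximum point of $\chi b$. Now apply Proposition 8, (T1) and (F2). ∎
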